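\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Traces, heat liftings and linear liftings\\ for weighted $W^{m+1,1}$ spaces on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leoni and Spector proved that the heat extension maps $\dot B^{m-a,1}(\R^n)$ into $\dot W^{m+1,1}(\R^{n+1}_+,t^a)$ for $-1<a<m$. We replace $t^a$ by a weight $w(x,t)$ from a class that contains these powers, the endpoint $t^m$, and all products $t^bv$ with $0\le b\le m$ and $v\in A_1$. In this class we compute the trace norm, characterize the weights for which the heat extension is bounded, and characterize the weights for which some bounded linear lifting exists. The first-order case of the last result answers a question of Wojciechowski. For power weights we construct a linear lifting that improves the Leoni--Spector estimate by the optimal factor $m-a$ as $a\uparrow m$.
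\end{abstract}

\section{Introduction}

Throughout, $n\ge1$ and $m\ge0$ are integers, $k=m+1$, and $\HH=\R^n\times(0,\infty)$. The implicit constants in $\lesssim$ and $\gtrsim$ depend only on $n$ and $m$, unless we say otherwise. The heat extension of $f$ is
\[
Hf(x,t)=(W_t*f)(x),\qquad W_t(x)=(4\pi t^2)^{-n/2}e^{-|x|^2/(4t^2)} .
\]

\subsection{Previous results}

The main theorem of Leoni and Spector \cite[Theorem 1.1]{LS} states that, for $f$ in the homogeneous Besov space $\dot B^{m-a,1}(\R^n)$,
\begin{equation}\label{LS}
\int_\HH t^a|\nabla^{m+1}Hf|\,dx\,dt\le C(n,m,a)\,|f|_{B^{m-a,1}},\qquad -1<a<m .
\end{equation}
To our knowledge, the best other results for integrability exponent $1$ are the following.

\begin{itemize}
\item \emph{Power weights.} For $-1<a<m$ the inhomogeneous trace space is $B^{m-a,1}$ (Uspenski\u{\i} \cite{U}, Mironescu and Russ \cite{MR}). For $a=m$ it is $L^1$ (Gagliardo \cite{Ga} for $m=0$, and \cite{MR,LS} in general). For $a=m=0$ there is no bounded linear lifting (Peetre \cite{P}).
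\item \emph{First order, weights depending only on $t$.} These were treated by Ginzburg \cite{Gi}. See also \cite{HWWX} for logarithmic weights.
\item \emph{Muckenhoupt weights.} Tyulenev \cite{T1} described the traces, in every order, for weights in $A_1^{\rm loc}(\R^{n+1})$. This class contains $|t|^a$ only for $-1<a\le0$. For $m\ge1$ it therefore misses part of the range of \eqref{LS}, as well as the endpoint $t^m$. In \cite{T2} he gave an intrinsic formula for the first-order trace norm, also on Ahlfors--David regular sets.
\item \emph{Linear liftings.} In 2016 Wojciechowski asked for a necessary and sufficient condition on $v\in A_1^{\rm loc}(\R^{n+1})$ for the trace of $W^{1,1}(\R^{n+1},v)$ on $\R^n$ to have a bounded linear right inverse. The question is recorded in the introduction of \cite{T2}. That paper gives a partial answer: it suffices that $v$ tend essentially to $\infty$ at \emph{every} point of $\R^n$.
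\end{itemize}

\subsection{Setting}

We treat the homogeneous and inhomogeneous problems together, using a parameter $R\in\{\infty,1\}$. The case $R=\infty$ is the setting of \eqref{LS}.

A \emph{weight} is a measurable function $w:\HH\to(0,\infty)$. Let $X_w$ be the space of $u\in W^{k,1}_{\rm loc}(\HH)$ with $\|u\|_w<\infty$, where
\[
\|u\|_w=\int_\HH w|\nabla^ku|\quad(R=\infty),\qquad
\|u\|_w=\sum_{i=0}^k\int_\HH w|\nabla^iu|\quad(R=1).
\]
We write $\Tr u=f$, and call $u$ a \emph{lifting} of $f$, if $u(\cdot,t)\to f$ in $L^1_{\rm loc}(\R^n)$ as $t\downarrow0$. Put
\[
\|f\|_{\tr}=\inf\{\|u\|_w:\ u\in X_w,\ \Tr u=f\},\qquad \inf\emptyset=\infty .
\]
A \emph{bounded linear lifting} is a linear map $\cE:\Tr X_w\to X_w$ with $\Tr\cE f=f$ and $\|\cE f\|_w\le C\|f\|_\tr$.

\paragraph{The weights.} Set
\[
T(x,r)=B(x,r)\times(0,r),\qquad \gamma=\frac{w}{t^m},\qquad
\Gamma(x,r)=\essinf_{T(x,r)}\gamma,\qquad \gamma_*(x)=\lim_{r\downarrow0}\Gamma(x,r).
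\]
The limit exists in $[0,\infty]$, since $\Gamma$ is nonincreasing in $r$. Write $w(E)=\int_Ew$. We say that $w\in\cB_m^R$, with constant $D$, if
\begin{equation}\label{B}
w(T(x,r))\le D\,r^{n+k}\,\Gamma(x,r)\qquad\text{for all $x\in\R^n$ and all finite } r\in(0,R].
\end{equation}
This is an endpoint condition of B\'ekoll\'e--Bonami type \cite{BB} for $\gamma$ with respect to $t^m\,dx\,dt$. It implies $0<\Gamma(x,r)<\infty$ for these $r$. The class $\cB_m^\infty$ contains $t^a$ exactly for $-1<a\le m$. It also contains $t^bv$ for all $0\le b\le m$ and $v\in A_1(\R^{n+1})$, and for $\cB^1_m$ it is enough that $v\in A_1^{\rm loc}$; see Section~\ref{s:ex}.

\paragraph{The trace functional.} Let $\cP_m$ denote the polynomials on $\R^n$ of degree at most $m$. For a ball $B$ of radius $r$, put $\cP(B)=\cP_m$ if $r<R/8$, and $\cP(B)=\{0\}$ otherwise. For $f\in L^1_{\rm loc}(\R^n)$ let
\[
e(f,B)=\min_{P\in\cP(B)}\|f-P\|_{L^1(B)},\qquad
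\osc(f;x,r)=\frac{e(f,B(x,r))}{|B(x,r)|},\qquad \osc(f;x,0)=0 .
\]
A \emph{gauge} is a $1$-Lipschitz function $\delta:\R^n\to[0,\infty)$ with $\delta\le R$. When $R=\infty$ we also allow $\delta\equiv\infty$. Put
\[
\Omega(f,\delta)=\int_{\R^n}\osc\bigl(f;x,\tfrac12\delta(x)\bigr)\,dx,\qquad
\Omega(f,\infty)=\inf_{P\in\cP_m}\|f-P\|_{L^1(\R^n)} .
\]
For $\lambda>0$ let
\[
d_\lambda(x)=\sup\{r\in(0,R):\ \gamma>\lambda\text{ a.e. in }T(x,r)\},\qquad\sup\emptyset=0 .
\]
This is a gauge, because $T(y,r-|x-y|)\subset T(x,r)$. It is nonincreasing in $\lambda$. Finally, define
\[
\cN_w(f)=\int_0^\infty\Omega(f,d_\lambda)\,d\lambda .
\]

\subsection{Results}

\begin{theorem}[Trace norm]\label{t:trace}
Let $R\in\{\infty,1\}$ and let $w\in\cB_m^R$ with constant $D$. Every $u\in X_w$ has a trace, and for every $f\in L^1_{\rm loc}(\R^n)$,
\[
\cN_w(f)\lesssim\|f\|_\tr\lesssim D\,\cN_w(f).
\]
\end{theorem}

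\begin{theorem}[Heat extension]\label{t:heat}
Let $R=\infty$. For any weight $w$ put
\[
S(w)=\esssup_{(x,t)\in\HH}\ \frac{t^m}{w(x,t)}\int_\HH\frac{w(y,\tau)\,dy\,d\tau}{(|x-y|+t+\tau)^{n+k}} .
\]
If $S(w)<\infty$, then $w\in\cB_m^\infty$. If $w\in\cB_m^\infty$, then $Hf$ is well defined and has trace $f$ whenever $\cN_w(f)<\infty$, and the following are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that $\int_\HH w|\nabla^{m+1}Hf|\le C\,\cN_w(f)$ whenever $\cN_w(f)<\infty$.
\item[(ii)] There is $C$ such that $\sum_{l\ge0}\Gamma(x,2^lr)\le C\,\Gamma(x,r)$ for all $x\in\R^n$ and $r>0$.
\item[(iii)] $S(w)<\infty$.
\end{enumerate}
In that case $\|f\|_\tr\le\|Hf\|_w\lesssim S(w)\|f\|_\tr$.
\end{theorem}

\begin{theorem}[Linear liftings]\label{t:lin}
Let $R\in\{\infty,1\}$ and let $w\in\cB_m^R$ with constant $D$. A bounded linear lifting exists if and only if
\[
\gamma_*(x)=\infty\qquad\text{for almost every }x\in\R^n .
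\]
In that case there is one with $\|\cE f\|_w\lesssim D\,\cN_w(f)$.
\end{theorem}

In particular, at the endpoint $w=t^m$ no linear lifting is bounded, for any $m$. The case $m=0$, $R=1$ answers Wojciechowski's question.

\begin{corollary}\label{c:W}
Let $v\in A_1^{\rm loc}(\R^{n+1})$, and let $\underline v_r(x)$ be the essential infimum of $v$ on $(x,0)+(-r,r)^{n+1}$. A bounded linear extension operator from $W^{1,1}(\R^{n+1},v)|_{\R^n}$ to $W^{1,1}(\R^{n+1},v)$ exists if and only if $\lim_{r\downarrow0}\underline v_r(x)=\infty$ for almost every $x\in\R^n$.
\end{corollary}

For $R=\infty$ and $0<s<k$ put
\[
[f]_s=\int_0^\infty\!\!\int_{\R^n}\osc(f;x,r)\,dx\,\frac{dr}{r^{1+s}} .
\]
It is classical that $[f]_s\le C(n,m,s)|f|_{B^{s,1}}$; see \cite{Do}. For $0<s<1$ the seminorm in \eqref{LS} is $|f|_{B^{s,1}}=\iint|f(x+h)-f(x)|\,|h|^{-n-s}\,dx\,dh$.

\begin{corollary}[Power weights]\label{c:power}
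Let $R=\infty$, $w=t^a$, $-1<a<m$ and $s=m-a$.
\begin{enumerate}
\item[(a)] If $[f]_s<\infty$, then $\|Hf\|_w$ is comparable to $[f]_s$, with constants depending on $n,m,a$. This contains \eqref{LS}.
\item[(b)] There is a linear lifting $\cE_a$ with
\[
(m-a)[f]_s\lesssim\|f\|_\tr\le\|\cE_af\|_w\lesssim\frac{m-a}{a+1}\,[f]_s .
\]
\item[(c)] For $m-\frac12\le a<m$,
\[
\int_\HH t^a|\nabla^{m+1}\cE_af|\le C(n,m)\,(m-a)\,|f|_{B^{m-a,1}} .
\]
No lifting, linear or not, achieves a factor $o(m-a)$ as $a\uparrow m$. In the same range, the best constant in \eqref{LS} is at least $c(n,m)>0$.
\end{enumerate}
\end{corollary}

\paragraph{What is new.} Theorem~\ref{t:heat} extends \eqref{LS} from powers of $t$ to weights depending on all variables, under a condition that is necessary and sufficient within $\cB_m^\infty$. Theorem~\ref{t:trace} covers the power weights and the $A_1^{\rm loc}$ weights with one formula. It also covers higher-order limiting weights such as $t^mv$, $v\in A_1$, which in general belong to neither family. Theorem~\ref{t:lin} weakens the sufficient condition of \cite{T2} on the hyperplane, proves the weakened condition necessary, and does so in every order. Corollary~\ref{c:power}(c) improves the constant for the original weights. We treat only the exponent $1$ and a flat boundary.

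\paragraph{Credit for ideas.} Measuring oscillation at radii determined by the level sets of the weight comes from \cite{T2}. For $m=0$ and $A_1^{\rm loc}$ weights, Theorem~\ref{t:trace} is a variant of the formula there, and we do not claim that case as new. The use of scales depending on $f$ in the nonlinear lifting goes back to Gagliardo \cite{Ga}, and the partitions of unity are Whitney's.

\section{Preliminaries}

Let $B$ be a ball of radius $r$. By finite dimensionality and scaling, for $q\in\cP_m$, $0\le i\le k$ and $\theta\ge1$,
\begin{equation}\label{poly}
\|\nabla^iq\|_{L^\infty(B)}\lesssim r^{-n-i}\|q\|_{L^1(B)},\qquad
\|q\|_{L^1(\theta B)}\lesssim\theta^{n+m}\|q\|_{L^1(B)} .
\end{equation}
Let $\Pi_B$ be the $L^2(B)$-orthogonal projection onto $\cP(B)$. It extends to $L^1(B)$ with norm $\lesssim1$, so
\begin{equation}\label{proj}
\|f-\Pi_Bf\|_{L^1(B)}\lesssim e(f,B).
\end{equation}

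\begin{lemma}\label{l:local}
Let $B=B(x,r)$, $T=T(x,r)$ and $u\in W^{k,1}_{\rm loc}(\HH)$ with $\int_Tt^m|\nabla^ku|<\infty$. Then $u(\cdot,t)$ has a limit $f$ in $L^1(B)$ as $t\downarrow0$, and
\[
\inf_{P\in\cP_m}\|f-P\|_{L^1(B)}\lesssim\int_Tt^m|\nabla^ku|,\qquad
\|f\|_{L^1(B)}\lesssim\sum_{i=0}^kr^{i-k}\int_Tt^m|\nabla^iu| .
\]
\end{lemma}

\begin{proof}
By scaling, assume $r=1$. The map $t\mapsto u(\cdot,t)$ belongs to $W^{k,1}_{\rm loc}((0,\infty);L^1(B))$, and we use its $C^m$ representative. For $0<\varepsilon<\tau<1$, Taylor's formula gives
\[
u(\cdot,\varepsilon)=\sum_{i=0}^m\frac{(\varepsilon-\tau)^i}{i!}\partial_t^iu(\cdot,\tau)
+\frac{(-1)^k}{m!}\int_\varepsilon^\tau(t-\varepsilon)^m\partial_t^ku(\cdot,t)\,dt .
\]
By dominated convergence the right side converges in $L^1(B)$ as $\varepsilon\downarrow0$. Averaging over $\tau\in(\frac12,1)$ yields
\[
\|f\|_{L^1(B)}\lesssim\|u\|_{W^{m,1}(B\times(1/2,1))}+\int_Tt^m|\nabla^ku| .
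\]
This proves the second inequality. By Poincar\'e's inequality there is a polynomial $p(x,t)$ of degree at most $m$ with $\|u-p\|_{W^{m,1}(B\times(1/2,1))}\lesssim\|\nabla^ku\|_{L^1(B\times(1/2,1))}$. Applying the last display to $u-p$ proves the first inequality.
\end{proof}

Let $\delta$ be a finite gauge. If $|x-y|<\delta(x)/2$, then $\frac23\delta(y)\le\delta(x)\le2\delta(y)$. Hence, by Tonelli's theorem, for $h\ge0$,
\begin{equation}\label{fub}
\int_{\{\delta>0\}}\delta(x)^{-n}\int_{B(x,\delta(x)/2)}h(y)\,dy\,dx\lesssim\int_{\R^n}h .
\end{equation}
In particular, $\Omega(f,\delta)\lesssim\|f\|_{L^1}$ for every gauge $\delta$.

\begin{lemma}\label{l:pack}
Let $\delta$ be a gauge. Let $B_i=B(z_i,r_i)$ be countably many balls with $r_i\le\delta(z_i)/4$ and $\sum_i\mathbf 1_{B_i}\le M$. Then $\sum_ie(f,B_i)\lesssim M\,\Omega(f,\delta)$.
\end{lemma}

\begin{proof}
If $B_i\subset B$, then $\cP(B)\subset\cP(B_i)$. Hence $\sum_{B_i\subset B}e(f,B_i)\le M\,e(f,B)$ for every ball $B$. The same argument with $\R^n$ in place of $B$ settles the case $\delta\equiv\infty$.

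Let $\delta$ be finite. If $|x-z_i|<\delta(z_i)/8$, then $\frac78\delta(z_i)\le\delta(x)\le\frac98\delta(z_i)$ and $B_i\subset B(x,\delta(x)/2)$. Therefore
\[
\sum_ie(f,B_i)\lesssim\int_{\{\delta>0\}}\delta(x)^{-n}\sum_{B_i\subset B(x,\delta(x)/2)}e(f,B_i)\,dx\lesssim M\,\Omega(f,\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:whit}
Let $\delta$ be a finite gauge and $U=\{\delta>0\}$. There are a countable set $Z\subset U$ and functions $\varphi_z\ge0$, $z\in Z$, with the following properties, where
\[
r_z=\delta(z),\qquad B_z=B(z,r_z/20),\qquad B_z^*=B(z,r_z/4).
\]
We have $\varphi_z\in C_c^\infty(B_z)$, $\sum_z\varphi_z=\mathbf 1_U$, $|\nabla^i\varphi_z|\lesssim r_z^{-i}$ for $i\le k$, and $\sum_z\mathbf 1_{B_z^*}\lesssim1$. For each $\tau>0$, a bounded set meets only finitely many $B_z$ with $r_z\ge\tau$.
\end{lemma}

\begin{proof}
Choose a maximal disjoint family of balls $B(z,\delta(z)/100)$ with $z\in U$. For each $x\in U$ there is a chosen center $z$ with $|x-z|<(\delta(x)+\delta(z))/100$, and so $|x-z|<r_z/40$. Since $\delta$ is comparable to $r_z$ on $B_z^*$, comparing volumes gives the overlap and finiteness statements. Take rescaled bump functions equal to $1$ on $B(z,r_z/40)$ and supported in $B_z$, and divide each by their sum.
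\end{proof}

Finally, if $w\in\cB_m^R$, then
\begin{equation}\label{mass}
w(T(x,r))\le D\lambda\,r^{n+k}\qquad\text{whenever } d_\lambda(x)\le r\text{ and }0<r<R .
\end{equation}
Indeed, $\Gamma(x,r')\le\lambda$ for every $r'\in(r,R)$. Apply \eqref{B} at radius $r'$ and let $r'\downarrow r$.

\section{Proof of Theorem \ref{t:trace}}

\subsection{The trace inequality}

Let $u\in X_w$. Put $G=t^m|\nabla^ku|$ if $R=\infty$, and $G=t^m\sum_{i\le k}|\nabla^iu|$ if $R=1$. Then $\|u\|_w=\int\gamma G$. Since $\Gamma>0$, Lemma~\ref{l:local} shows that $f=\Tr u$ exists and that
\begin{equation}\label{eG}
e(f,B(x,r))\lesssim\int_{T(x,r)}G\qquad\text{for finite } r\le R .
\end{equation}
We claim that
\begin{equation}\label{level}
\Omega(f,d_\lambda)\lesssim\int_{\{\gamma>\lambda\}}G .
\end{equation}
Suppose first that $d_\lambda$ is finite. Then $\gamma>\lambda$ a.e.\ in $T(x,d_\lambda(x)/2)$. So \eqref{level} follows from \eqref{eG} and \eqref{fub}, with $h(y)=\int_0^\infty(G\mathbf 1_{\{\gamma>\lambda\}})(y,t)\,dt$.

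If $d_\lambda\equiv\infty$, then $\gamma>\lambda$ a.e.\ in $\HH$. By \eqref{eG} there are $P_r\in\cP_m$ with $\|f-P_r\|_{L^1(B(0,r))}\lesssim\int_\HH G<\infty$. The $P_r$, $r\ge1$, are bounded in $L^1(B(0,1))$, so they converge along a sequence $r\to\infty$. Fatou's lemma gives \eqref{level}.

Integrating \eqref{level} in $\lambda$, we obtain $\cN_w(f)\lesssim\int\gamma G=\|u\|_w$.

\subsection{The lifting}\label{s:lift}

Let $\cN_w(f)<\infty$. We construct a lifting of $f$. If $\gamma_*=\infty$ a.e., the construction is linear in $f$, so it also proves the positive part of Theorem~\ref{t:lin}.

\paragraph{Step 1: scales.} For $j\in\mathbb Z$ we use the gauges
\[
\delta_j=\max(d_{2^j},\varepsilon_j),
\]
with $\varepsilon_j$ chosen as follows.

If $\gamma_*=\infty$ a.e., put $\varepsilon_j=0$ and $\eta=0$. Note that $d_\lambda(x)>0$ for all $\lambda$ when $\gamma_*(x)=\infty$.

Otherwise fix any $\eta>0$. For $j\ge0$ choose a continuous function $f_j$ with $\|f-f_j\|_{L^1(\R^n)}\le4^{-j}\eta$. By uniform continuity on compact sets, there is a positive $1$-Lipschitz function $\varepsilon_j\le2^{-j-3}$ such that
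\[
|f_j(y)-f_j(x)|\le4^{-j}\eta\,e^{-|x|}\qquad\text{for }|y-x|\le\varepsilon_j(x).
\]
Taking successive minima, we may assume $\varepsilon_{j+1}\le\varepsilon_j$. Comparing $f$ with the constant $f_j(x)$ on $B(x,\varepsilon_j(x)/2)$ and using \eqref{fub}, we get $\Omega(f,\varepsilon_j)\lesssim4^{-j}\eta$. For $j<0$ put $\varepsilon_j=\varepsilon_0$.

In both cases,
\begin{equation}\label{scales}
\delta_{j+1}\le\delta_j,\qquad\delta_j>0\ \text{a.e.},\qquad\sum_{j\in\mathbb Z}2^j\,\Omega(f,\varepsilon_j)\lesssim\eta .
\end{equation}
Also $d_\lambda(x)\le r$ as soon as $\lambda>\Gamma(x,r)$. Thus $\delta_j\to0$ as $j\to+\infty$, and the convergence is locally uniform by the Lipschitz bound.

\paragraph{Step 2: approximants.} If $\delta_j$ is finite, let $Z_j$ be the set given by Lemma~\ref{l:whit} for $\delta_j$, and put $P_z=\Pi_{B_z^*}f$ for $z\in Z_j$. We regard the $Z_j$ as disjoint index sets.

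If $\delta_j\equiv\infty$, then $2^j\Omega(f,\infty)\le\cN_w(f)$. So there is a unique $P\in\cP_m$ with $f-P\in L^1$, and it depends linearly on $f$. In this case let $Z_j$ consist of one index $z$, with $\varphi_z=1$, $r_z=\infty$, $B_z=B_z^*=\R^n$ and $P_z=P$.

Put
\[
F_j=\sum_{z\in Z_j}\varphi_zP_z,\qquad\sigma_j=\sum_{z\in Z_j}\|f-P_z\|_{L^1(B_z^*)} .
\]
Since $\sum_{z\in Z_j}\varphi_z=1$ a.e., we have $\|f-F_j\|_{L^1}\le\sigma_j$.

Split $Z_j$ according to whether $r_z=d_{2^j}(z)$ or $r_z=\varepsilon_j(z)$. By \eqref{proj} and Lemma~\ref{l:pack},
\[
\sigma_j\lesssim\Omega(f,d_\lambda)+\Omega(f,\varepsilon_j)\qquad\text{for all }0<\lambda\le2^j .
\]
When $\delta_j\equiv\infty$ this holds by definition. Integrate over $\lambda\in(2^{j-1},2^j)$, sum over $j$, and use \eqref{scales}:
\begin{equation}\label{sigma}
\sum_{j\in\mathbb Z}2^j\sigma_j\lesssim\cN_w(f)+\eta .
\end{equation}

\paragraph{Step 3: lifting $F_{j+1}-F_j$.} If $\delta_{j+1}\equiv\infty$, then $F_{j+1}=F_j$ and we put $u_j=0$. Otherwise, for $z\in Z_{j+1}$ and $y\in Z_j$, write $z\sim y$ if $B_z\cap B_y\ne\emptyset$. For such a pair with $r_y$ finite,
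\[
r_z\le\delta_j(z)\le r_y+(r_z+r_y)/20 .
\]
Hence, in all cases,
\begin{equation}\label{nb}
r_z\le\tfrac{21}{19}\,r_y,\qquad B_z\subset B_y^* .
\end{equation}
Since the $B_y^*$ have bounded overlap, each $z$ is related to $\lesssim1$ indices $y$. Put
\[
g_{zy}=\varphi_z\varphi_y(P_z-P_y),\qquad b_{zy}=\|P_z-P_y\|_{L^1(B_z)} .
\]
Then $\sum_{z\sim y}g_{zy}=F_{j+1}-F_j$ a.e., and $\|g_{zy}\|_{L^1}\le b_{zy}$. By \eqref{nb} and the bounded overlap of the $B_z$,
\begin{equation}\label{bsum}
\sum_{z\sim y}b_{zy}\le\sum_{z\sim y}\bigl(\|f-P_z\|_{L^1(B_z)}+\|f-P_y\|_{L^1(B_z)}\bigr)\lesssim\sigma_{j+1}+\sigma_j .
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Define
\[
v_{zy}(x,t)=\chi(t/r_z)\,g_{zy}(x),\qquad u_j=\sum_{z\sim y}v_{zy} .
\]
The function $v_{zy}$ vanishes outside $T(z,r_z)$. By \eqref{poly} and \eqref{nb}, $|\nabla^iv_{zy}|\lesssim r_z^{-n-i}b_{zy}$ for $i\le k$.

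If $r_z<R$, then \eqref{mass} applies with $\lambda=2^{j+1}$ and gives $\|v_{zy}\|_w\lesssim D2^jb_{zy}$. When $R=1$, the lower-order terms obey this bound because $r_z\le1$. The only other possibility is $r_z=R=1$. Then $B_z^*$ and $B_y^*$ both have radius at least $\frac18$, so $P_z=P_y=0$ and $v_{zy}=0$. Thus \eqref{bsum} yields
\begin{equation}\label{uj}
\|u_j\|_w\lesssim D\,2^j(\sigma_j+\sigma_{j+1}).
\end{equation}

\paragraph{Step 4: summation.} If $v_{zy}(x,t)\ne0$, then $r_z>2t$ and $\delta_{j+1}(x)>t$. By Step 1 and Lemma~\ref{l:whit}, $\sum_{j\ge J}u_j$ is therefore a locally finite sum of smooth functions on $\HH$, for each $J\in\mathbb Z$. Put
\[
u^J(x,t)=F_J(x)+\sum_{j\ge J}u_j(x,t).
\]
By \eqref{sigma} and \eqref{bsum}, $\sum_{j\ge J}\sum_{z\sim y}\|g_{zy}\|_{L^1}<\infty$, and $\|f-F_j\|_{L^1}\to0$ as $j\to\infty$. Hence $f-F_J=\sum_{j\ge J}\sum_{z\sim y}g_{zy}$. Dominated convergence gives
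\begin{equation}\label{conv}
\|u^J(\cdot,t)-f\|_{L^1}\to0\qquad(t\downarrow0).
\end{equation}

Fix $L>0$. We claim that, for all sufficiently negative $J$, the restriction of $u^J$ to $T(0,L)$ is smooth and independent of $J$, and that
\begin{equation}\label{base}
\text{the contribution of $T(0,L)$ to $\|F_J\|_w$ is }\lesssim D\,2^J\sigma_J .
\end{equation}

Let $R=1$. The function $\gamma$ is essentially bounded away from $0$ on $B(0,L+2)\times(0,1)$. So $\delta_J=\delta_{J+1}=1$ on $B(0,L+1)$ for all sufficiently negative $J$. Then $F_J$, $F_{J+1}$ and $u_J$ vanish for $x\in B(0,L)$, and the claim follows.

Let $R=\infty$. Since $\Gamma(0,200L)>0$, we have $\delta_{J+1}\ge100L$ on $B(0,L)$ for all sufficiently negative $J$. Then $F_J$ is smooth on $B(0,L)$. Every $z\in Z_{J+1}$ with $B_z\cap B(0,L)\neq\emptyset$ has $r_z\ge4L$. So on $T(0,L)$ we have $u_J=F_{J+1}-F_J$, that is, $u^J=u^{J+1}$.

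It remains to check \eqref{base} for $R=\infty$. If $\delta_J\equiv\infty$, then $\nabla^kF_J=0$. Otherwise put $\rho=\delta_J(0)\ge100L$. If $y\in Z_J$ and $B_y$ meets $B(0,L)$, then
\[
|r_y-\rho|\le|y|\le r_y/20+\rho/100 .
\]
Hence $0.9\rho\le r_y\le1.1\rho$ and $B(0,\rho/10)\subset B_y^*$. There are therefore $\lesssim1$ such $y$. Fix one of them, $y_0$. Then $\|P_y-P_{y_0}\|_{L^1(B(0,\rho/10))}\le2\sigma_J$, and $F_J-P_{y_0}=\sum_y\varphi_y(P_y-P_{y_0})$ on $B(0,L)$. By \eqref{poly}, $|\nabla^kF_J|\lesssim\rho^{-n-k}\sigma_J$ on $B(0,L)$. By \eqref{mass}, $w(T(0,L))\le w(T(0,\rho))\le D2^J\rho^{n+k}$. This proves \eqref{base}, and the claim.

Now $u=\lim_{J\to-\infty}u^J$ is a smooth function on $\HH$, and $\Tr u=f$ by \eqref{conv}. Combining \eqref{sigma}, \eqref{uj} and \eqref{base}, and letting $L\to\infty$, we obtain
\[
\|u\|_w\lesssim D\,(\cN_w(f)+\eta).
\]
Since $\eta$ is zero or arbitrarily small, Theorem~\ref{t:trace} follows. If $\gamma_*=\infty$ a.e., the gauges and the partitions of unity do not depend on $f$, so $f\mapsto u$ is linear.\qed

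\section{The heat extension: proof of Theorem \ref{t:heat}}

If $(x,t)$ and $(y,\tau)$ lie in $T(x_0,r)$, then $|x-y|+t+\tau<4r$. Hence $(4r)^{-n-k}w(T(x_0,r))\le S(w)\gamma(x,t)$ for a.e.\ $(x,t)\in T(x_0,r)$. So $S(w)<\infty$ implies $w\in\cB_m^\infty$, with $D=4^{n+k}S(w)$.

From now on let $w\in\cB_m^\infty$ and $\cN_w(f)<\infty$. By Theorem~\ref{t:trace}, $f$ has liftings in $X_w$. Let $u$ be any of them, and let $G=t^m|\nabla^ku|$.

\paragraph{$Hf$ is well defined.} For $P\in\cP_m$ we have $f-\Pi_Bf=(f-P)-\Pi_B(f-P)$. So \eqref{poly} gives
\begin{equation}\label{grow}
\|f-\Pi_Bf\|_{L^1(\theta B)}\lesssim\theta^{n+m}e(f,\theta B),\qquad\theta\ge1 .
\end{equation}
By \eqref{eG} and \eqref{B}, for $r\ge1$,
\[
e(f,B(0,r))\lesssim\frac{\|u\|_w}{\Gamma(0,r)}\le\frac{D\,r^{n+k}\|u\|_w}{w(T(0,1))} .
\]
Thus $\int_{B(0,r)}|f|$ grows at most polynomially. Consequently $Hf$ is smooth, it can be differentiated under the integral sign, and its trace is $f$.

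\paragraph{(iii)$\Rightarrow$(i).} If $P\in\cP_m$, then $HP(x,t)=\int W_1(y)P(x-ty)\,dy$ is a polynomial of degree at most $m$ in $(x,t)$. So $\nabla^kHP=0$. With $N=2n+m+k$, we have
\[
|\nabla^k_{y,t}W_t(y)|\lesssim t^{-n-k}(1+|y|/t)^{-N}.
\]
Fix $(x,t)$, subtract the polynomial $\Pi_{B(x,t)}f$ from $f$, and split $\R^n$ into dyadic shells around $x$. By \eqref{grow} and \eqref{eG},
\begin{align*}
|\nabla^kHf(x,t)|&\lesssim t^{-n-k}\sum_{i\ge0}2^{-iN}2^{i(n+m)}e(f,B(x,2^it))\\
&\lesssim\sum_{i\ge0}(2^it)^{-n-k}\int_{T(x,2^it)}G
\ \lesssim\ \int_\HH\frac{G(y,\tau)\,dy\,d\tau}{(|x-y|+t+\tau)^{n+k}} .
\end{align*}
Multiply by $w(x,t)$ and integrate. By Tonelli's theorem,
\[
\|Hf\|_w\lesssim S(w)\int_\HH\gamma G=S(w)\|u\|_w .
\]
Taking the infimum over $u$ proves the last assertion of the theorem. Then (i) follows from Theorem~\ref{t:trace}.

\paragraph{(i)$\Rightarrow$(ii).} Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$. Let $f(x)=r^{-n}\phi((x-x_0)/r)$. The lifting $\chi(t/r)f(x)$ shows that
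\[
\cN_w(f)\lesssim\|f\|_\tr\lesssim r^{-n-k}w(T(x_0,r))\le D\,\Gamma(x_0,r).
\]
We have $\partial_t^kW_t(y)=t^{-n-k}\Psi(y/t)$, where $\Psi$ is continuous and
\[
\Psi(0)=(-1)^k\,n(n+1)\cdots(n+k-1)\,W_1(0)\ne0 .
\]
Hence there is $c_0=c_0(n,m)\in(0,1)$ such that
\begin{equation}\label{lower}
|\partial_t^kHf(x,t)|\gtrsim t^{-n-k}\qquad\text{if } r\le c_0t\text{ and }|x-x_0|<c_0t .
\end{equation}
Fix $l_0$ with $2^{l_0-1}c_0\ge1$. For $l\ge l_0$, the regions $\{2^{l-1}r<t<2^lr,\ |x-x_0|<c_0t\}$ are disjoint, and the $l$th lies in $T(x_0,2^lr)$. Integrating \eqref{lower} against $w=t^m\gamma$ over them gives
\[
\sum_{l\ge l_0}\Gamma(x_0,2^lr)\lesssim\|Hf\|_w\lesssim CD\,\Gamma(x_0,r).
\]
Each of the terms with $0\le l<l_0$ is at most $\Gamma(x_0,r)$. This proves (ii).

\paragraph{(ii)$\Rightarrow$(iii).} By \eqref{B} and (ii),
\[
\int_\HH\frac{w(y,\tau)\,dy\,d\tau}{(|x-y|+t+\tau)^{n+k}}\lesssim\sum_{l\ge1}\frac{w(T(x,2^lt))}{(2^lt)^{n+k}}\le CD\,\Gamma(x,2t).
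\]
Since $(x,t)$ is an interior point of $T(x,2t)$, we have $\Gamma(x,2t)\le\gamma(x,t)$ at every Lebesgue point of $\gamma$. Thus $S(w)<\infty$.\qed

\section{Linear liftings}

\begin{proof}[Proof of Theorem \ref{t:lin}]
Sufficiency, with the stated bound, was proved in Section~\ref{s:lift}.

Suppose that $\{\gamma_*<\infty\}$ has positive measure. The function $\gamma_*$ is lower semicontinuous. So there are $\Lambda<\infty$ and a compact set $K$ with $|K|>0$ on which $\gamma_*\le\Lambda$. We extend functions in $L^1(K)$ by zero.

Let $f\in L^1(K)$. If $\lambda>\Lambda$, then $d_\lambda=0$ on $K$. The balls $B(x,d_\lambda(x)/2)$ therefore miss $K$, and $\Omega(f,d_\lambda)=0$. For $\lambda\le\Lambda$ we use $\Omega(f,d_\lambda)\lesssim\|f\|_{L^1}$. By Theorem~\ref{t:trace},
\begin{equation}\label{L1}
\|f\|_\tr\lesssim D\Lambda\|f\|_{L^1}\qquad\text{for all }f\in L^1(K).
\end{equation}
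A bounded linear lifting would now contradict the following lemma.
\end{proof}

\begin{lemma}\label{l:no}
Let $w\in\cB_m^R$, and let $K\subset\R^n$ be compact with $|K|>0$. There is no linear map $\cE:L^1(K)\to X_w$ with $\Tr\cE f=f$ and $\|\cE f\|_w\le C\|f\|_{L^1}$.
\end{lemma}

\begin{proof}
Suppose that $\cE$ is such a map. By compactness there is $\gamma_0>0$ with $\gamma\ge\gamma_0$ a.e.\ on $\{\operatorname{dist}(\cdot,K)<1\}\times(0,1)$. Put $h_N(x)=\mathbf 1_K(x)\sin(Nx_1)$.

Fix $0<\tau<\frac18$. Cover $K$ by finitely many balls $B_i$ of radius $\tau$, centered in $K$, with overlap $\lesssim1$. By the Riemann--Lebesgue lemma, as $N\to\infty$ we have $\Pi_{B_i}h_N\to0$ for each $i$, and $\|h_N\|_{L^1}\ge\int h_N^2\to|K|/2$. For large $N$, \eqref{proj} and Lemma~\ref{l:local} therefore give
\[
\frac{|K|}4\le\sum_i\|h_N-\Pi_{B_i}h_N\|_{L^1(B_i)}\lesssim\frac1{\gamma_0}\int_{\{t<\tau\}}w\,|\nabla^k\cE h_N| .
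\]
So there is $c>0$, independent of $\tau$, such that for some $N$ and some $\tau'\in(0,\tau)$,
\[
\int_{\{\tau'<t<\tau\}}w\,|\nabla^k\cE h_N|\ge c .
\]
Repeat this with $\tau'$ in place of $\tau$, and so on. We obtain disjoint layers $L_1,L_2,\dots\subset\HH$ and numbers $N_l$ with $\int_{L_l}w|\nabla^k\cE h_{N_l}|\ge c$.

Let $\xi_1,\dots,\xi_M$ be independent uniform random signs. By Jensen's inequality, $\mathbb E|\sum_l\xi_lV_l|\ge|V_i|$ for all vectors $V_l$ and each $i$. Apply this pointwise on $L_i$ and sum over $i$. Using the linearity of $\cE$, we get
\[
cM\le\mathbb E\Bigl\|\cE\sum_{l=1}^M\xi_lh_{N_l}\Bigr\|_w
\le C\int_K\mathbb E\Bigl|\sum_{l=1}^M\xi_lh_{N_l}\Bigr|\,dx\le C|K|\sqrt M .
\]
The last step is the Cauchy--Schwarz inequality. This is impossible for large $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:W}]
By definition, the mean of $v$ over each cube of side at most $1$ is bounded by a constant times its essential infimum there. The same then holds for cubes of side at most $2$ \cite[(2.4)]{T1}. Put $v^\pm(x,t)=v(x,\pm t)$ on $\HH$, take $m=0$ and $R=1$, and let $\Gamma^\pm$ be the corresponding infima. For $r\le1$,
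\[
\underline v_r(x)\le\Gamma^\pm(x,r)\le\frac{v^\pm(T(x,r))}{|T(x,r)|}\le C\,\underline v_r(x).
\]
So $v^\pm\in\cB_0^1$, and both functions $\gamma_*^\pm$ are comparable to $\lim_{r\downarrow0}\underline v_r$.

The weight $v$ is locally bounded away from zero, so the usual trace and gluing properties of $W^{1,1}_{\rm loc}$ apply. A function belongs to $W^{1,1}(\R^{n+1},v)$ exactly when its two halves belong to $X_{v^\pm}$ and have the same trace. That common trace agrees a.e.\ with the Lebesgue values on $\R^n$ used in \cite{T2}.

If $\lim_{r\downarrow0}\underline v_r=\infty$ a.e., glue the two linear liftings given by Theorem~\ref{t:lin}. Otherwise choose a compact set $K$ of positive measure on which both $\gamma_*^\pm$ are bounded. By \eqref{L1} and gluing, $L^1(K)$ embeds continuously in $W^{1,1}(\R^{n+1},v)|_{\R^n}$. A bounded linear extension operator, followed by restriction to $\HH$, would contradict Lemma~\ref{l:no}.
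\end{proof}

\section{Power weights and further examples}\label{s:ex}

\begin{proof}[Proof of Corollary \ref{c:power}]
For $w=t^a$ we have
\[
\gamma=t^{-s},\qquad\Gamma(x,r)=r^{-s},\qquad\gamma_*=\infty,\qquad D=\frac{|B(0,1)|}{a+1},\qquad d_\lambda=\lambda^{-1/s}.
\]
The substitution $\lambda=(2r)^{-s}$ gives $\cN_w(f)=s\,2^{-s}[f]_s$. Condition (ii) of Theorem~\ref{t:heat} holds because $s>0$. So (a) and (b) follow from Theorems~\ref{t:trace}--\ref{t:lin}.

Let $0<s\le\frac12$, so that $a+1\ge\frac12$. Comparing $f$ with the constant $f(x)$ on $B(x,r)$ gives
\[
[f]_s\lesssim\iint|f(x+h)-f(x)|\int_{|h|}^\infty\frac{dr}{r^{n+s+1}}\,dx\,dh\lesssim|f|_{B^{s,1}},
\]
uniformly in $s$. With (b), this proves the inequality in (c).

For the last two assertions take the bump function $\phi$ of Section 4. It satisfies $|\phi|_{B^{s,1}}\lesssim1/s$. By \eqref{lower},
\[
\|H\phi\|_w\gtrsim\int_{1/c_0}^\infty t^{-s-1}\,dt\gtrsim\frac1s .
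\]
So the best constant in \eqref{LS} is $\gtrsim1$.

Next let $|x|\le r/2$, with $r\ge r_0(n,m)$ large. By \eqref{poly}, every $P\in\cP_m$ has at most half of its $L^1(B(x,r))$ norm on $B(0,1)$. Hence $\|\phi-P\|_{L^1(B(x,r))}\ge\|\phi\|_{L^1}=1$. It follows that $[\phi]_s\gtrsim1/s$. By (b), $\|\phi\|_\tr\gtrsim1\gtrsim s\,|\phi|_{B^{s,1}}$, so the factor $m-a$ is optimal.
\end{proof}

In the following two examples, constants may depend on the weight.

\paragraph{Powers times $A_1$ weights.} Let $w=t^bv$ with $0\le b\le m$ and $v\in A_1(\R^{n+1})$. Then
\[
r^{-n-k}\,w(T(x,r))\le C\,r^{b-m}\essinf_{T(x,r)}v\le C\,\Gamma(x,r).
\]
So $w\in\cB_m^\infty$. The same computation for $r\le1$ gives $w\in\cB_m^1$ when $v\in A_1^{\rm loc}$. If $v\in A_1$ and $b<m$, summing the first inequality over $r=2^lt$, $l\ge1$, shows that $S(w)<\infty$. The heat extension is therefore a bounded lifting for all these weights.

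\paragraph{A family showing all three regimes.} Let $R=\infty$ and
\[
w=t^a\,|(x,t)|^b,\qquad -1<a\le m,\qquad -n-1<a+b\le m .
\]
Considering $r\le|x|/2$ and $r>|x|/2$ separately, one sees that $\Gamma(x,r)$ and $r^{-n-k}w(T(x,r))$ are both comparable to $r^{a-m}(r+|x|)^b$. Hence $w\in\cB_m^\infty$, and Theorem~\ref{t:trace} gives the trace space. Theorems~\ref{t:heat} and~\ref{t:lin} give the following.
\begin{itemize}
\item If $a<m$ and $a+b<m$, the heat extension is bounded.
\item If $a<m$ and $a+b=m$, the heat extension is unbounded, but another linear lifting is bounded.
\item If $a=m$, no linear lifting is bounded.
\end{itemize}

For $m=0$ the second regime contains $v=(|(x,t)|/|t|)^{1/2}$, which belongs to $A_1(\R^{n+1})$. Indeed, on a cube whose distance from the origin exceeds its side, $v$ is comparable to a multiple of the $A_1$ weight $|t|^{-1/2}$. On every other cube its mean is bounded, while $v\ge1$. Here $\lim_{r\downarrow0}\underline v_r(x)$ is infinite except at $x=0$, where it equals $1$. So the sufficient condition of \cite{T2} is not necessary.

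\end{document}
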